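\documentclass[10pt,leqno]{article}
\usepackage[vmargin=2.7cm,hmargin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Assumptions}{Assumptions}
\renewcommand{\theAssumptions}{\Alph{Assumptions}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\H{\mathbb H}\def\BB{\mathbb B}\def\U{\mathbb U}\def\M{\mathbb M}\def\W{\mathbb W}
\def\C{\mathscr C}\def\L{\mathscr L}\def\F{\mathscr F}\def\PP{\mathscr P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\si{\sigma}\def\vv{\varepsilon}
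\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}

\title{\bf Uniqueness by Strong Noise for Distribution-Path Dependent SPDEs,
with Application to Transport Type Equations in $H^s$, $s>\frac d2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superlinear radial It\^o noise is known to prevent blow-up in distribution-path dependent SPDEs with a singular drift. We prove that it also gives uniqueness and stability. The coefficients need only be locally Lipschitz in the state, with constants of polynomial growth $q$, and Lipschitz in the law of the whole path for the truncated $L^1$-Wasserstein distance. One scalar noise whose intensity has growth $\alpha>q/2$ suffices. No exponential moment or non-degeneracy is required. Counterexamples show that uniqueness fails for $\alpha\le q/2$, for every Wasserstein distance of higher order, and for memory measured in the uniform norm. We obtain global well-posedness of stochastic Burgers, Euler and Camassa--Holm type equations in $H^s$ for every $s>\frac d2+1$, on the torus and on the whole space.
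\end{abstract}

\section{Introduction}

An ideal fluid whose random forcing reacts to its own past and to the statistics of the ensemble is described by an equation of the form
\begin{equation}\label{EE}
\d X(t)=\{B(X(t))+b(t,X_t,\L_{X_t})\}\d t+\si(t,X_t,\L_{X_t})\d W(t),\quad X(0)=X_0,\ \ t\in[0,T].
\end{equation}
Here $X$ lives in a Hilbert space $\H$, $X_t$ is its path up to time $t$, and $\L_{X_t}$ is the law of this path. The drift $B$ takes values only in a larger space $\BB$. The model case is $B(u)=-(u\cdot\nn)u$ on $\H=H^s$. Ren, Tang and Wang \cite[Theorems 1.1 and 1.2]{RTW} solved \eqref{EE} globally when the noise is strong in the sense of a Lyapunov condition. Their theorems have three limitations.

\begin{enumerate}[label=\textbf{(\alph*)}]
\item\label{gap-a} Uniqueness requires a Lipschitz condition in a \emph{local} Wasserstein distance, which compares two paths only until they leave a ball of radius $N$. The condition allows an error that vanishes as $N\to\infty$. Since paths may agree up to that time and differ afterwards, it already fails for a force proportional to $\E\tanh\<X(t),\phi\>_\BB$. In \cite[Example 1.1]{RTW} the law enters through $\E F(X_t)$ with $F$ bounded and Lipschitz, and uniqueness is obtained only when $F$ is a truncated supremum norm.
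\item\label{gap-b} Transport equations are treated for $s>\frac d2+2$, although the local theory works for $s>\frac d2+1$. This gap is pointed out in \cite[Remark 1.3]{RTW}.
\item\label{gap-c} Without the condition in \ref{gap-a} the solutions are only probabilistically weak. Moreover, the embedding $\H\subset\BB$ must be compact, which excludes $\R^d$.
\end{enumerate}

For coefficients independent of the law and of the past, Tang and Wang \cite{TW} removed the compactness and moment assumptions. Bagnara, Maurelli and Xu \cite{BMX} proved global well-posedness of the Euler equations with radial noise on bounded domains, for $s>\frac d2+2$ and data in $H^{s+1}$.

Point \ref{gap-a} is the hardest, because locally Lipschitz McKean--Vlasov equations can have several solutions \cite{Sch}. The uniqueness theorems we know rely on one of the following:
\begin{itemize}
\item local Wasserstein distances \cite{RTW,HHL};
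\item exponential integrability \cite{Erny,GHM};
\item a Lipschitz constant in the state that depends only on the law \cite{HLY,HLS};
\item a drift in the range of a law independent diffusion coefficient \cite{HLS}.
\end{itemize}
None of these is available for a fluid driven by a degenerate superlinear noise. Typically $\sup_t\|X(t)\|_\BB$ is not even integrable.

Our main goal is to show that the noise which prevents blow-up also removes the obstacle \ref{gap-a}. We consider
\begin{equation}\label{EN}
\d X(t)=\{B(X(t))+b(t,X_t,\L_{X_t})\}\d t+\si(t,X_t,\L_{X_t})\d W(t)+\beta\,\Phi(X(t))^\alpha X(t)\,\d W^0(t),
\end{equation}
where $W^0$ is a real Brownian motion, $\Phi$ is comparable to one plus a norm, and $\si$ may vanish. This is a special case of \eqref{EE}. Theorem \ref{T1} settles \ref{gap-a} and \ref{gap-c} in an abstract setting. Theorem \ref{T2} applies it to transport type equations and closes the gap \ref{gap-b}. Theorem \ref{T3} shows that the uniqueness result is sharp in three respects.

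\subsection{A general framework}

Let $\H,\BB,\U$ be separable Hilbert spaces, with $\H$ dense in $\BB$ and $\|\cdot\|_\BB\le\|\cdot\|_\H$. Put $\<x\>=(1+\|x\|_\H^2)^{1/2}$. For $\M\in\{\H,\BB\}$, we denote by $\|\si\|_\M$ the Hilbert--Schmidt norm of an operator $\si:\U\to\M$. We fix an orthonormal basis $(e_i)$ of $\U$ and a filtered probability space satisfying the usual conditions, on which $(W,W^0)$ is a cylindrical Brownian motion on $\U\oplus\R$.

For a path $\xi$ let $\xi_t=\xi(t\wedge\cdot)$, $\|\xi\|_{T,\M}=\sup_{t\le T}\|\xi(t)\|_\M$ and $\tau_N^\xi=\inf\{t:\|\xi(t)\|_\H\ge N\}$, with $\inf\emptyset=\infty$. The sets
$$\C_N=\{\xi\in C([0,T];\BB):\|\xi\|_{T,\H}\le N\}$$
are closed in $C([0,T];\BB)$. Let $\C=\bigcup_N\C_N$, and let $\PP$ be the set of Borel probability measures on $\C$. For $r,N\ge1$ define
$$\W_r(\mu,\nu)^r=\inf\E\big[1\wedge\|\xi-\eta\|_{T,\BB}^r\big],\qquad
\W_{2,N}(\mu,\nu)^2=\inf\E\big\|(\xi-\eta)_{\tau_N^\xi\wedge\tau_N^\eta}\big\|_{T,\BB}^2,$$
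where the infima run over random paths $\xi,\eta$ with laws $\mu,\nu$. The second quantity is the local distance of \cite{RTW}. The distance $\W_1$ metrizes weak convergence. It equals the supremum of $|\mu(F)-\nu(F)|$ over $1$-Lipschitz functions $F:\C\to[0,1]$.

The coefficients $b$ and $\si$ are measurable on $[0,T]\times\C\times\PP$, take values in $\H$ and $\mathcal L_2(\U;\H)$, and depend on $\xi$ at time $t$ only through $\xi_t$. In Lipschitz conditions we abbreviate
$$\Delta b=b(t,\xi,\mu)-b(t,\eta,\nu),\qquad \Delta\si=\si(t,\xi,\mu)-\si(t,\eta,\nu).$$

\begin{defn}
A \emph{solution} is an adapted process on the given probability space, with paths in $\C$, which satisfies the integrated equation in $\BB$. \emph{Uniqueness} means both pathwise uniqueness and uniqueness in law.
\end{defn}

\begin{Assumptions}\label{AA}
All constants are independent of $t$ and of the measures.
\begin{enumerate}[label=$(A_\arabic*)$]
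\item\label{A1} $B:\H\to\BB$ is Lipschitz on balls, and $\<B(x)-B(y),x-y\>_\BB\le C_N\|x-y\|_\BB^2$ when $\|x\|_\H,\|y\|_\H\le N$. There are bounded linear maps $J_n:\BB\to\H$ which are self-adjoint contractions on $\H$ and on $\BB$, and which converge to the identity strongly on $\H$ and in the operator norm from $\H$ to $\BB$. For some measurable $g$, bounded on balls,
$$\<J_nB(J_nx),x\>_\H\le g(x),\qquad |\<J_nB(x),J_nx\>_\H|\le g(x),\qquad x\in\H,\ n\ge1.$$
\item\label{A2} For $\xi,\eta\in\C_N$, $\mu=\nu$ and $\M\in\{\H,\BB\}$,
$$\|b(t,\xi,\mu)\|_\H+\|\si(t,\xi,\mu)\|_\H\le C_N,\qquad\|\Delta b\|_\M+\|\Delta\si\|_\M\le C_N\|\xi_t-\eta_t\|_{T,\M}.$$
If $\W_1(\mu^n,\mu)\to0$ and $\lim_{N\to\infty}\inf_n\mu^n(\C_N)=1$, then $(b,\si)(t,\xi,\mu^n)\to(b,\si)(t,\xi,\mu)$ in $\|\cdot\|_\BB$.
\item\label{A3} There are $K>0$ and $0\le V\in C^2([0,\infty))$, with $V'>0$ and $V(\infty)=\infty$, such that
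$$V'\big\{2g(\xi(t))+2\<b,\xi(t)\>_\H+\|\si\|_\H^2\big\}+2V''\|\si^*\xi(t)\|_\U^2\le K(1+V).$$
Here $V,V',V''$ are evaluated at $\|\xi(t)\|_\H^2$, and $b,\si$ at $(t,\xi,\mu)$.
\item\label{A4} There are $K>0$ and $1\le L_N\uparrow\infty$ such that \ref{A1} holds with $C_N=KL_N$, and for $\xi,\eta\in\C_N$,
\begin{equation}\label{LW}
\|\Delta b\|_\BB^2+\|\Delta\si\|_\BB^2\le KL_N\big\{\|\xi_t-\eta_t\|_{T,\BB}^2+\W_{2,N}(\mu,\nu)^2+\e^{-L_N}\big\}.
\end{equation}
\end{enumerate}
\end{Assumptions}

Condition \ref{A4} is the uniqueness condition of \cite{RTW}, in the squared form in which it is used there. For \eqref{EN} we replace both \ref{A3} and \ref{A4} by polynomial bounds.

\begin{Assumptions}\label{AB}
There are $p\ge2$, $q\ge1$, $K>0$, a norm $\|\cdot\|_*$ on $\H$ and a finite measure $\lambda$ on $[0,T]$ such that the following holds for
$$G(x)=\|x\|_*^p,\qquad\Phi(x)=(1+\|x\|_*^p)^{1/p}.$$
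\begin{enumerate}[label=$(B_\arabic*)$]
\item\label{B1} $K^{-1}\|x\|_\BB\le\|x\|_*\le K\|x\|_\H$. The function $G$ is $C^2$ on $\H$, its derivatives are uniformly continuous on balls, and
$$|G'(x)z|\le K\|x\|_\H^{p-1}\|z\|_\BB,\qquad G''(x)(z,z)\le K\|x\|_*^{p-2}\|z\|_*^2.$$
In particular $G'(x)$ extends to $\BB$.
\item\label{B2} For $x,y\in\H$ and $\rho\in[\frac12,2]$,
\begin{gather*}
g(x)\le K\Phi(x)^q\<x\>^2,\quad |G'(x)B(x)|\le K\Phi(x)^{p+q},\quad\|B(\rho x)-\rho B(x)\|_\BB\le K|\rho-1|\Phi(x)^{q+1},\\
\<B(x)-B(y),x-y\>_\BB\le K(\Phi(x)+\Phi(y))^q\|x-y\|_\BB^2.
\end{gather*}
\item\label{B3} With $x=\xi(t)$, the values of $b,\si$ at $(t,\xi,\mu)$ satisfy
$$\frac{\|b\|_\H}{\<x\>}+\frac{\|b\|_*}{\Phi(x)}+\frac{\|\si\|_\H^2}{\<x\>^2}+\sum_i\frac{\|\si e_i\|_*^2}{\Phi(x)^2}\le K\Phi(x)^q.$$
\item\label{B4} With $z=\xi-\eta$, $[z]_t=\int_{[0,t]}\|z(t-u)\|_\BB\lambda(\d u)$ and $\bar\Phi=\Phi(\xi(t))+\Phi(\eta(t))$,
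\begin{align*}
\|\Delta b\|_\BB&\le K\bar\Phi^{q}\big\{\|z(t)\|_\BB+[z]_t+\bar\Phi\,\W_1(\mu,\nu)\big\},\\
\|\Delta\si\|_\BB&\le K\bar\Phi^{q/2}\big\{\|z(t)\|_\BB+1_{\{q\ge2\}}[z]_t+\bar\Phi\,\W_1(\mu,\nu)\big\}.
\end{align*}
\end{enumerate}
\end{Assumptions}

\begin{thm}\label{T1}
Assume \ref{A1} and \ref{A2}, and let $X_0$ be an $\F_0$-measurable $\H$-valued random variable. Every solution below is continuous in $\H$.
\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item\label{T1a} If \ref{A3} holds and $\H\subset\BB$ is compact, then \eqref{EE} has a solution.
\item\label{T1b} If \ref{A3} and \ref{A4} hold, then \eqref{EE} has a unique solution.
\item\label{T1c} Let Assumptions \ref{AB} hold, and let $\alpha>q/2$ and $\beta>0$. If $\E\|X_0\|_\H^{2(p-1)}<\infty$, then \eqref{EN} has a unique solution. Moreover, for every $\gamma\in(0,1)$ and $\epsilon>0$, two such solutions satisfy
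\begin{equation}\label{STAB}
\P(\|X_0-Y_0\|_\BB>\epsilon)\le\epsilon\quad\Longrightarrow\quad\W_1(\L_{X_T},\L_{Y_T})\le C\epsilon^\gamma.
\end{equation}
The constant $C$ is independent of $\epsilon$. It depends on $X_0,Y_0$ only through a bound on their moments of order $2(p-1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts \ref{T1a} and \ref{T1b} are the counterparts of \cite[Theorem 1.1]{RTW}. The solutions are probabilistically strong, no moment is assumed, \ref{A3} has no dissipative term, and \ref{T1b} needs no compactness. Unlike the weak existence result of \cite{RTW}, part \ref{T1a} uses local Lipschitz and monotonicity conditions in $\BB$. These two parts adapt known arguments: the Cauchy estimate in $\BB$ of \cite{TW}, the passage through the frozen equation as in \cite{HLY}, and the iteration in time of \cite{RTW}.
\end{rem}

\begin{rem}
Part \ref{T1c} is the main result. Its proof has three ingredients.
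\begin{description}
\item[Exponential moments from the noise.] Although $\Phi(X)$ has heavy tails, $\int_0^T\Phi(X)^q\d t$ has exponential moments of all orders, given $X_0$.
\item[A radial coupling.] The Lipschitz constant of the strong noise is too large for Gr\"onwall's inequality. We therefore compare $X$ with a scalar multiple $\rho Y$ of the second solution. The process $\rho$ absorbs the difference of the two intensities, and a Girsanov control keeps it near $1$. This is a generalized coupling in the sense of \cite{HMS,KS}.
\item[A localized logarithmic loss.] Taking the supremum in time costs a logarithm, which rules out Osgood's argument when $\si$ depends on the law. We show that this loss is spread over time, and this suffices to close the estimate.
\end{description}
\end{rem}

\subsection{Distribution-path dependent stochastic transport type equations}

Let $\mathbb K$ be $\R$ or $\mathbb T=\R/2\pi\mathbb Z$, the latter with normalized measure. Write $H^s=H^s(\mathbb K^d;\R^d)$, with norm $\|D^su\|_{L^2}$, where $D=(I-\Delta)^{1/2}$. Let $\Pi$ be the identity or the Leray projection. We take
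\begin{equation}\label{TE}
\H=\Pi H^s,\qquad\BB=\Pi H^{s'},\qquad B(u)=-\Pi(u\cdot\nn)u,\qquad s>\tfrac d2+1,\quad0\le s'\le s-1.
\end{equation}
The intensity of the noise must dominate $\|\nn u\|_\infty$, and it must be Lipschitz in $H^{s'}$ on balls of $H^s$. These two demands are compatible even when $H^{s'}\not\subset W^{1,\infty}$, if one uses a Besov norm with a large summation index. Let $(\Delta_j)_{j\ge0}$ be the inhomogeneous Littlewood--Paley blocks. For $s'<s-1$ we use either of the following norms:
\begin{align}
&\|u\|_*=\Big(\sum_{j\ge0}2^{jp\varrho}\|\Delta_ju\|_{L^2}^p\Big)^{1/p},\qquad 1+\max\{s',\tfrac d2\}<\varrho<s,\quad p\ge2\vee\frac{s-s'}{s-\varrho};\label{N1}\\
&\|u\|_*=\|u\|_{H^{s-1}},\qquad p=2,\qquad\text{if }s>\tfrac d2+2\text{ and }s'=s-2.\label{N2}
\end{align}

\begin{thm}\label{T2}
In the setting \eqref{TE}, \ref{A1} holds with $g(u)=K_0\|\nn u\|_\infty\|u\|_{H^s}^2$ for some constant $K_0$. Let $b,\si$ satisfy \ref{A2}.
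\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item\label{T2a} Assume \ref{A3}. If $\mathbb K=\mathbb T$, then \eqref{EE} has a solution in $C([0,T];H^s)$ for every initial value. If \eqref{LW} holds with $\inf_NL_N/N>0$, then a unique such solution exists for both $\mathbb K=\mathbb T$ and $\mathbb K=\R$.
\item\label{T2b} Let $s'<s-1$, and let $\|\cdot\|_*$ be given by \eqref{N1} or \eqref{N2}. Assume \ref{B3} and \ref{B4} for some $q\ge1$. Then for all $\alpha>q/2$, $\beta>0$ and $X_0\in L^{2(p-1)}(\Omega,\F_0;\H)$, equation \eqref{EN} has a unique solution. It is continuous in $H^s$ and satisfies \eqref{STAB}.
\end{enumerate}
\end{thm}

\begin{rem}
Under \ref{B3}, the full coefficients of the equation in \ref{T2b} satisfy \ref{A3}; see Section \ref{S3}. Hence \ref{T2a} has examples for every $s>\frac d2+1$. At $s=\frac d2+1$ the deterministic Euler equations are ill-posed \cite{BL}. In the range $s>\frac d2+2$ of \cite{RTW}, the choice \eqref{N2} requires only $X_0\in L^2$, as in that paper.
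\end{rem}

\begin{Example}[Burgers and Euler equations]\label{EX1}
Let $F:C([0,T];\BB)\to\R^n$ be \emph{any} bounded Lipschitz map, let $t_0\in[0,T]$, and put
$$b(t,\xi,\mu)=h(\mu(F))\xi(t)+1_{\{t\ge t_0\}}b_0(\xi(t-t_0),\mu(F)),\qquad\si(t,\xi,\mu)=\si_0(\xi(t),\mu(F)).$$
Here $h$ is Lipschitz, and $b_0,\si_0$ are bounded Lipschitz maps from $\BB\times\R^n$ to $\H$ and $\mathcal L_2(\U;\H)$. Since $|\mu(F)-\nu(F)|\le C\W_1(\mu,\nu)$, Theorem \ref{T2}\ref{T2b} applies with $q=1$ and $\lambda=\delta_{t_0}$. Thus the equation is globally well-posed for all $\alpha>\frac12$ and $\beta>0$.
\end{Example}

\begin{Example}[Camassa--Holm type equations]
Let $d=1$, $\Pi=I$, $s>\frac32$ and $\frac12\le s'<s-1$. To the drift of Example \ref{EX1} add the nonlocal term of \cite[Example 1.2]{RTW},
$$-(1-\partial_x^2)^{-1}\partial_x\big(a_0u+a_1u^2+a_2(\partial_xu)^2+a_3u^3+a_4u^4\big),\qquad u=\xi(t).$$
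Take $q=1$ if $a_3=a_4=0$, $q=2$ if $a_4=0\ne a_3$, and $q=3$ otherwise. Condition \ref{B3} and the Lipschitz bound in $H^s$ follow from the tame product estimates in Sobolev and Besov spaces. The Lipschitz bound in $H^{s'}$ follows from \eqref{PROD} below with $r=s'-1$. So the equation is globally well-posed in $H^s$ for every $s>\frac32$ and $\alpha>q/2$, with or without the Coriolis terms.
\end{Example}

One might hope that strong noise gives uniqueness for all coefficients that are locally Lipschitz in the uniform norm and in a Wasserstein distance. This is false. Let $\bar u\in\R^d$ denote the spatial mean of $u$, and put $x^\perp=(-x_2,x_1,0,\dots,0)$.

\begin{thm}\label{T3}
Take the spaces and the norm of Theorem \ref{T2}\ref{T2b}, with $\mathbb K=\mathbb T$ and $d\ge2$. Let $T=\frac12$, $\si=0$, $X_0\equiv(1,0,\dots,0)$ and $F(\xi)=1\wedge\sup_{t\le T}|\bar\xi_2(t)|$. For all $\alpha,\beta>0$, equation \eqref{EN} has two solutions with different laws in each of the following cases:
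\begin{enumerate}[label=\textup{\textbf{(\alph*)}}]
\item\label{T3a} $b(t,\xi,\mu)=\vartheta\,\Phi(\bar\xi(t))^{2\alpha}\bar\xi(t)+\mu(F)\,\bar\xi(t)^\perp$, where $0<\vartheta<\beta^2/2$;
\item\label{T3b} $b(t,\xi,\mu)=\mu(F^r)^{1/r}\,\bar\xi(t)^\perp$, where $r>1$;
\item\label{T3c} $b(t,\xi,\mu)=\{F(\xi_t)+\mu(F)\}\,\bar\xi(t)^\perp$.
\end{enumerate}
\end{thm}

\begin{rem}
In case \ref{T3a}, Assumptions \ref{AB} hold for every $q\ge1\vee2\alpha$. So uniqueness holds throughout this class if and only if $\alpha>q/2$. At $\alpha=q/2$ a large $\beta$ prevents blow-up, but it does not give uniqueness.

In case \ref{T3b}, the assumptions hold with $q=1$ and $\W_r$ in place of $\W_1$. In particular, the local distance in \cite{RTW} cannot be replaced by the usual $L^2$-Wasserstein distance, however large $\alpha$ and $\beta$ are. In case \ref{T3c}, the assumptions hold with $q=1$ and $\|z_t\|_{T,\BB}$ in place of $[z]_t$.

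We do not claim that the moment $2(p-1)$ is optimal. Theorem \ref{T2}\ref{T2b} also leaves open the endpoint $s'=s-1$, and delays in $\si$ when $\alpha\le1$.
\end{rem}

Section \ref{S2} treats the equation with a prescribed law. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Frozen case: a prescribed law}\label{S2}

We assume \ref{A1}--\ref{A3} in this section. A \emph{flow} is a measurable map $t\mapsto\mu^t\in\PP$. The corresponding frozen equation is
\begin{equation}\label{FR}
\d X(t)=\{B(X(t))+b(t,X_t,\mu^t)\}\d t+\si(t,X_t,\mu^t)\d W(t),\qquad X(0)=X_0.
\end{equation}

\begin{prp}\label{PF}
Equation \eqref{FR} has a unique solution, and it is continuous in $\H$. There are constants $\omega(N)\to0$ and $C_N$, independent of the flow, such that for $h\in(0,1]$,
\begin{equation}\label{TI}
\P(\|X\|_{T,\H}\ge N)\le\omega(N),\qquad\E\Big[1\wedge\sup_{|t-u|\le h}\|X(t)-X(u)\|_\BB\Big]\le\omega(N)+C_Nh^{1/4}.
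\end{equation}
\end{prp}

We begin with It\^o's formula.

\begin{lem}\label{ITO}
Let $X$ be adapted with paths in $\C$, and let $\d X=\{B(X)+b\}\d t+\si\d W$, where the progressive processes $b,\si$ are pathwise bounded in $\|\cdot\|_\H$. Then $X$ is continuous in $\H$, and
$$\d\|X\|_\H^2=\{2g_0+2\<b,X\>_\H+\|\si\|_\H^2\}\d t+2\<X,\si\d W\>_\H$$
for a progressive process $g_0$ with $|g_0|\le g(X)$. Under \ref{B1}, It\^o's formula holds for $G(X)$ in its usual form.
\end{lem}

\begin{proof}
Apply It\^o's formula to $\|J_nX\|_\H^2$. Along a subsequence, almost surely and for all $t$, every term other than $\int_0^t\<J_nB(X),J_nX\>_\H\d u$ converges to the expected limit. Hence this term converges too. The increments of its limit are dominated by those of $\int_0^tg(X)\d u$, which gives $g_0$. Thus $\|X\|_\H$ is continuous. Since paths in $\C$ are weakly continuous in $\H$, $X$ is continuous in $\H$.

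For $G(J_nX)$, again only the term containing $B$ needs attention. The functionals $G'(J_nX)$ are bounded in the dual of $\BB$ and converge on the dense set $\H$. Also $J_nB(X)\to B(X)$ in $\BB$. So $G'(J_nX)J_nB(X)\to G'(X)B(X)$ boundedly along each path.
\end{proof}

We shall use the following consequence of It\^o's formula and the BDG inequality. Let $\d Z=F\d t+\Sigma\,\d W$ in $\BB$. Suppose that up to a stopping time $\tau$ the process $Z$ is bounded and
$$\<F,Z\>_\BB^++\|\Sigma\|_\BB^2\le L\{\|Z_t\|_{T,\BB}^2+\chi(t)\}$$
for a constant $L$ and a process $\chi\ge0$. Then $\psi(t)=\E\|Z_{t\wedge\tau}\|_{T,\BB}^2$ satisfies, with an absolute constant $c$,
\begin{equation}\label{GR}
\psi(t)\le c\,\psi(t_0)+cL\int_{t_0}^t\big\{\psi(u)+\E[\chi(u)1_{\{u<\tau\}}]\big\}\d u,\qquad t_0\le t.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PF}]
Let $X^n$ solve \eqref{FR} with $B_n=J_nB(J_n\cdot)$ in place of $B$. This equation is locally Lipschitz in $\H$. By \ref{A3}, $\e^{-Kt}\{1+V(\|X^n(t)\|_\H^2)\}$ is a local supermartingale. So $X^n$ does not explode, and it satisfies the first bound in \eqref{TI} with
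$$\omega(N)=\E\Big[1\wedge\frac{\e^{KT}\{1+V(\|X_0\|_\H^2)\}}{1+V(N^2)}\Big].$$
Let $\epsilon_n$ be the norm of $I-J_n:\H\to\BB$, and let $\|x\|_\H,\|y\|_\H\le N$. Both $J_n(x-y)$ and $J_l(x-y)$ are within $N(\epsilon_n+\epsilon_l)$ of $J_nx-J_ly$ in $\BB$. Hence \ref{A1} gives
$$\<B_n(x)-B_l(y),x-y\>_\BB\le C_N\{\|x-y\|_\BB^2+\epsilon_n+\epsilon_l\}.$$
Apply \eqref{GR} with $\tau=\tau_N^{X^n}\wedge\tau_N^{X^l}$, and let $n,l\to\infty$ and then $N\to\infty$. It follows that $X^n$ converges in probability in $C([0,T];\BB)$. The limit $X$ has paths in $\C$, because the sets $\C_N$ are closed. By \ref{A2}, the integrals of $b$ and $\si$ converge uniformly in probability.

For the singular term we use Minty's argument. Let $x_n\to x$ in $\BB$, with $(x_n)$ bounded in $\H$. Any weak limit point $v\in\BB$ of $B(J_nx_n)$ satisfies $\<v-B(y),x-y\>_\BB\le C_N\|x-y\|_\BB^2$ for $\|y\|_\H\le N$ and large $N$. Taking $y=x-\epsilon z$ and $\epsilon\downarrow0$ gives $v=B(x)$. Therefore $B_n(x_n)\to B(x)$ weakly in $\BB$.

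Pass to a subsequence along which the convergences in probability hold almost surely. By Fatou's lemma, $\liminf_n\|X^n\|_{T,\H}<\infty$ almost surely. So along a further random subsequence, $\int_0^tB_n(X^n)\d u\to\int_0^tB(X)\d u$ weakly. Thus $X$ solves \eqref{FR}.

Pathwise uniqueness follows from \eqref{GR}. The law of $X$ is determined by $\L_{X_0}$ and the flow, since this is true of $X^n$. Lemma \ref{ITO} gives the continuity and, with \ref{A3}, the first bound in \eqref{TI}. The second follows from the BDG inequality and Kolmogorov's criterion for $X$ stopped at $\tau_N^X$.
\end{proof}

\begin{rem}\label{RF}
The existence proof is unchanged for progressively measurable random coefficients satisfying the same bounds with deterministic constants. It also applies when \eqref{FR} is coupled to a real equation for an extra unknown $\rho$. For this we require that the real equation has bounded coefficients, that \ref{A3} and the bounds in \ref{A2} are uniform in $\rho$, and that all coefficients are Lipschitz in $(\xi,\rho)\in\C_N\times\R$ as in \ref{A2}. One then uses \eqref{GR} in $\BB\oplus\R$.
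\end{rem}

Let $X^{(n)}$ be the frozen solution for the delayed flow $t\mapsto\L_{X^{(n)}_{(t-1/n)^+}}$. It is constructed successively on intervals of length $1/n$. A solution of \eqref{EE} corresponds to $n=\infty$.

\begin{lem}\label{LC}
\textup{(1)} Suppose that for every $t$, $\mu^{n,t}\to\mu^t$ in the sense of \ref{A2}. Then the frozen solutions converge in probability in $C([0,T];\BB)$.

\textup{(2)} If the laws of $X^{(n)}$ form a $\W_1$-Cauchy sequence, then \eqref{EE} has a solution.
\end{lem}

\begin{proof}
For (1), let $X$ be the solution for $(\mu^t)$. Apply \eqref{GR}, with $\chi(t)$ the squared $\BB$-norm of $(b,\si)(t,X_t,\mu^{n,t})-(b,\si)(t,X_t,\mu^t)$. Then use dominated convergence and \eqref{TI}.

In (2), \eqref{TI} shows that the limit law $\mu$ belongs to $\PP$ and that the delayed flows converge to $(\mu_t)$, where $\mu_t$ is the image of $\mu$ under $\xi\mapsto\xi_t$. By (1), the frozen solution for $(\mu_t)$ has law $\mu$. So it solves \eqref{EE}.
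\end{proof}

By Proposition \ref{PF}, two solutions of \eqref{EE} with the same initial value and the same law coincide. Also, the law of a solution on any probability space is the law of a solution on the given one, if the initial laws agree. Hence pathwise uniqueness and uniqueness in law are equivalent for \eqref{EE}.

\section{Proof of Theorem \ref{T1}}\label{S3}

Continuity in $\H$ follows from Lemma \ref{ITO}.

\begin{proof}[Proof of \ref{T1a}]
By \eqref{TI} and the Arzel\`a--Ascoli theorem, the laws of all frozen solutions starting from $X_0$ are tight. Their closed convex hull is therefore compact. Its elements satisfy $\mu(\C_N)\ge1-\omega(N)$, since $\C_N$ is closed. By Lemma \ref{LC}(1), the map sending $\mu$ to the law of the frozen solution for $(\mu_t)$ is continuous on this hull. The Schauder--Tychonoff theorem gives a fixed point, and hence a solution.
\end{proof}

\begin{proof}[Proof of \ref{T1b}]
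Let $X=X^{(n)}$ and $Y=X^{(l)}$ with $n\le l$. Put $\tau=\tau_N^X\wedge\tau_N^Y$ and $\psi(t)=\E\|(X-Y)_{t\wedge\tau}\|_{T,\BB}^2$. Let $t_1=(t-1/n)^+$ and $t_2=(t-1/l)^+$, and write
$$X_{t_1}-Y_{t_2}=(X-Y)_{t_1}+(Y_{t_1}-Y_{t_2}).$$
Until $X_{t_1}$ or $Y_{t_2}$ reaches norm $N$, the first term is bounded by $\|(X-Y)_{t\wedge\tau}\|_{T,\BB}$. The second is bounded by the oscillation of $Y(\cdot\wedge\tau_N^Y)$ on $[t_1,t_2]$. Hence $\W_{2,N}(\L_{X_{t_1}},\L_{Y_{t_2}})^2\le2\psi(t)+C_N/n$. By \ref{A4}, \eqref{GR} and Gr\"onwall's inequality,
$$\psi(t)\le C\big\{\psi(t_0)+\e^{-L_N}+C_N/n\big\}\e^{CL_N(t-t_0)},$$
with $C$ independent of $N,n,l$.

Suppose that $\|(X-Y)_{t_0}\|_{T,\BB}\to0$ in probability as $n,l\to\infty$, which is true for $t_0=0$. Then $\psi(t_0)\to0$ by bounded convergence. For $t\le t_0+1/(2C)$ we obtain
$$\limsup_{n,l\to\infty}\E\big[1\wedge\|(X-Y)_t\|_{T,\BB}^2\big]\le2\omega(N)+C\e^{-L_N/2},$$
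and the right side tends to $0$ as $N\to\infty$. After finitely many steps we reach $T$, and Lemma \ref{LC}(2) gives existence. The same argument with $n=l=\infty$ gives uniqueness.
\end{proof}

For the rest of this section we work under the hypotheses of \ref{T1c}, and ``frozen'' refers to \eqref{EN}. Assumptions \ref{AB} remain true if $q$ is increased. So we may suppose $2\alpha-2\le q<2\alpha$. Fix
$$q_1\in(q,2\alpha),\qquad m=\frac{2q_1}{q_1-q},\qquad f=\beta\Phi^\alpha,\qquad\Lambda(x)=\frac{\<x\>}{\Phi(x)}.$$
By \ref{B1}, $\Lambda$ is bounded below, and
\begin{equation}\label{PL}
|\Phi(x)^p-\Phi(y)^p|\le K(\<x\>+\<y\>)^{p-1}\|x-y\|_\BB,\qquad f(x)^2\big(\Phi(x)^{-p}+\<x\>^{-2}\big)\le C\Phi(x)^q.
\end{equation}
Hence the coefficient $f(x)x$ satisfies \ref{A2}. For $V(r)=\log(1+r)$, its contribution to the left side of \ref{A3} is $f^2r(1-r)/(1+r)^2\le-f^2+3f^2/(1+r)$, where $r=\|x\|_\H^2$. The whole left side is therefore at most
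\begin{equation}\label{LY}
C\Phi^q-f^2,
\end{equation}
which is bounded above. So Section \ref{S2} applies to \eqref{EN}. The key estimate is the following.

\begin{prp}\label{KEY}
Let $\ell\ge1$ and $\theta>0$. Let $X$ and $\widetilde Y$ be frozen solutions for flows $(\mu^t)$ and $(\nu^t)$, with initial values $X_0,Y_0\in L^{2(p-1)}(\Omega;\H)$ satisfying
\begin{equation}\label{INI}
\|X_0-Y_0\|_\BB\le\e^{-\ell},\qquad|\Phi(Y_0)/\Phi(X_0)-1|<\tfrac12.
\end{equation}
Put
$$\delta(t)=\W_1(\mu^t,\nu^t),\qquad\vv(t)=\Big(\e^{-m\ell}+\int_0^t\delta(u)^m\d u\Big)^{1/m}.$$
Then there is a continuous increasing function $H$, with $H(0)=0$ and $H(T)\le C\ell^{1+\theta}$, such that
$$\W_1(\L_{X_t},\L_{\widetilde Y_t})\le C\ell^\theta\vv(t)+\int_0^t\vv\,\d H,\qquad t\in[0,T].$$
The constant $C$ is independent of $\ell$ and of the flows. It depends on $X_0,Y_0$ only through a bound on their moments of order $2(p-1)$.
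\end{prp}

We first study a single frozen solution $X$. Write $\Phi(t),f(t),\Lambda(t)$ for the values at $X(t)$, and $\E_0$ for the expectation given $\F_0$. Put
$$\widehat\Phi(t)=\Phi(t)+\int_{[0,t]}\Phi(t-u)\lambda(\d u),\qquad a(t)=\int_0^t\widehat\Phi^{\,q_1}\d u.$$
By Jensen's inequality and Fubini's theorem, $a(t)\le C\int_0^t\Phi^{q_1}\d u$. The symbol $O(\Phi^q)$ stands for a progressive process bounded in modulus by $C\Phi^q$, with $C$ deterministic.

\begin{lem}\label{MOM}
\textup{(1)} There are progressive processes $\chi\in\U$ and $f_*\in[0,f]$, with $\|\chi\|_\U^2+ff_*\le C\Phi^q$, such that
\begin{equation}\label{DP}
\d\Phi=\Phi\big\{O(\Phi^q)\d t+\<\chi,\d W\>_\U+(f-f_*)\d W^0\big\}.
\end{equation}

\textup{(2)} For every $k\ge1$,
$$\E_0\sup_{t\le T}\Lambda(t)^k\le C_k\Lambda(0)^k\Phi(0),\qquad\E_0\e^{ka(T)}+\E_0\Big(\int_0^Tf^2\d t\Big)^2\le C_k\Phi(0).$$

\textup{(3)} There is a progressive process $j\in[0,1]$ with the following property. Let $M(0)=0$, $\d M=j\{\<\chi,\d W\>_\U+(f-f_*)\d W^0\}$ and $S=\exp(M-\frac12\<M\>)$. Then for every $k\ge1$,
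$$\Phi(t)\e^{ka(t)}\le C_k\Phi(0)S(t),\qquad t\in[0,T].$$
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{ITO} to $\Phi=(1+G)^{1/p}$. We have $|G'(x)z|\le p\|x\|_*^{p-1}\|z\|_*$ and $G''\ge0$. So by \ref{B1}--\ref{B3}, the terms coming from $B,b,\si$ have the stated form. By homogeneity, the radial noise contributes to $\d\Phi/\Phi$ the amount
$$\tfrac{p-1}2f^2\Phi^{-p}(1-\Phi^{-p})\d t+f(1-\Phi^{-p})\d W^0.$$
Thus \eqref{DP} holds with $f_*=f\Phi^{-p}$, by \eqref{PL}.

(2) In the same way, $\<X\>$ satisfies an equation of the form \eqref{DP}, with another $\chi$ and with $f_*=f\<X\>^{-2}$. Hence both $\log\Phi$ and $\log\<X\>$ have differentials of the form
$$f\d W^0-\tfrac12f^2\d t+O(\Phi^q)\d t+\<\chi,\d W\>_\U-f_*\d W^0.$$
The first two terms cancel in $\log\Lambda$. For $\gamma\in[0,1]$ and $k\ge0$, the process $U=\Phi^\gamma\Lambda^k$ therefore satisfies
\begin{equation}\label{DU}
\d U=U\big\{O(\Phi^q)-\tfrac12\gamma(1-\gamma)f^2\big\}\d t+U\d M^U,
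\end{equation}
where $M^U$ is a continuous local martingale starting at $0$. Take $\gamma=\frac12$. Since $q<q_1<2\alpha$, for every $k'\ge0$ we get
$$\Lambda(t)^k\exp\Big(k'a(t)+\frac1{16}\int_0^tf^2\d u\Big)\le C\Lambda(0)^k\Phi(0)^{1/2}\exp\big(M^U(t)-\tfrac12\<M^U\>(t)\big).$$
The supremum of the last exponential exceeds $x$ with conditional probability at most $1/x$. So its square root has conditional mean at most $2$. As $k,k'$ are arbitrary and $\Phi\ge1$, this proves (2).

(3) Choose $\gamma\in(0,1)$ with $2\alpha+\gamma-1>q_1$. Put $\Psi=\Phi+\Phi^\gamma$ and $j=(\Phi+\gamma\Phi^\gamma)/\Psi$. By \eqref{DP} and \eqref{DU}, $\d\Psi/\Psi$ has martingale part $\d M$. Its drift is at most
$$C\Phi^q-c\,\Phi^{2\alpha+\gamma-1}\le C_{k'}-k'\Phi^{q_1}$$
for every $k'$. Integrate, and use $\Phi\le\Psi\le2\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KEY}]
Fix $k\ge12$ with $2/k\le\theta$. The symbols $\Phi,f,a,S,M$ without a spatial argument refer to $X$. Note that $\e^{-\ell}\le\vv\le1+T$, and put $\vv_1=\vv/(\pi(1+T))$.

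\medskip\noindent\textbf{(a) The coupling.}
Write $f_Y=f(Y(t))$ and consider the system
\begin{equation}\label{CO}
\begin{aligned}
\d Y&=\{B(Y)+b(t,Y_t,\nu^t)\}\d t+\si(t,Y_t,\nu^t)\d W+f_YY(\d W^0+h\,\d t),&Y(0)&=Y_0,\\
\d\rho&=\rho(f-f_Y)\d W^0-\rho f_Y(h+f-f_Y)\d t,&\rho(0)&=1,
\end{aligned}
\end{equation}
where
$$h=f_Y-f+\frac{\rho(f-f_Y)^2}{\vv_1f_Y}\tan y,\qquad y=\frac{\rho-1}{\vv_1}.$$
We truncate at a level $n$, to be chosen in step (d). In $h$ and in the coefficients of the second equation, replace $f$ and $f_Y$ by their minima with $\sup_{\<x\>\le n}f(x)$. In the same places, replace $\rho$ by the nearest point of the interval $\{|\rho-1|\le\vv_1\arccos\e^{-n}\}$. Then $h$ is bounded, and the control adds at most $2|h|f_Y$ to \eqref{LY}. So the system has a solution on $[0,T]$, by Remark \ref{RF}.

Let $R(t)=\exp(-\int_0^th\,\d W^0-\frac12\int_0^th^2\d u)$ and $\widetilde\P=R(T)\P$. By Girsanov's theorem, $Y$ is under $\widetilde\P$ a frozen solution for $(\nu^t)$. So its law under $\widetilde\P$ is $\L_{\widetilde Y}$.

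Let $\tau$ be the first time in $[0,T]$ at which one of the following holds:
\begin{equation}\label{TAU}
S\ge\e^\ell;\qquad|R-1|\ge\tfrac12;\qquad|\Phi(Y)/\Phi-1|\ge\tfrac12;\qquad\<X\>\vee\<Y\>\ge n\ \text{ or }\ \cos y\le\e^{-n}.
\end{equation}
All differentials below are taken on $[0,\tau\wedge T]$. There the truncation is inactive, $\Phi(Y)$ is comparable to $\Phi$, and $|\rho-1|\le\frac\pi2\vv_1\le\frac12$. No constant $C$ will depend on $n$.

The second equation in \eqref{CO} is designed so that $D=\rho Y-X$ satisfies, by the product rule,
$$\d D=F\,\d t+\Sigma\,\d W+fD\,\d W^0,$$
where
$$F=\rho\{B(Y)+b(t,Y_t,\nu^t)\}-B(X)-b(t,X_t,\mu^t),\qquad\Sigma=\rho\si(t,Y_t,\nu^t)-\si(t,X_t,\mu^t).$$
The difference $f-f_Y$ has disappeared.

\medskip\noindent\textbf{(b) The relative distance.}
Put $Z=D/\Phi$, $\zeta=\|Z\|_\BB$ and $\zeta^*(t)=\sup_{u\le t}\zeta(u)$. Since $\rho(Y-X)=D+(1-\rho)X$,
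\begin{equation}\label{XY}
\|X-Y\|_\BB\le C\Phi(\zeta+\vv),\qquad[X-Y]_t\le C\widehat\Phi(\zeta^*+\vv).
\end{equation}
By \ref{B2},
\begin{align*}
\<\rho B(Y)-B(X),D\>_\BB&=\rho^2\<B(Y)-B(X/\rho),Y-X/\rho\>_\BB+\<\rho B(X/\rho)-B(X),D\>_\BB\\
&\le C\Phi^{q+2}\zeta(\zeta+\vv).
\end{align*}
Write $w=\zeta^*+\vv+\delta$. We have $\Phi^{q-1}\widehat\Phi\le\widehat\Phi^{\,q}$, and $\Phi^{q-2}\widehat\Phi^2\le\widehat\Phi^{\,q}$ if $q\ge2$. So \ref{B3}, \ref{B4} and \eqref{XY} give
$$\Phi^{-1}\<F,Z\>_\BB\le C\widehat\Phi^{\,q}w^2,\qquad\Phi^{-2}\|\Sigma\|_\BB^2\le C\widehat\Phi^{\,q}w^2.$$
By \eqref{DP} and the identity $(f-f_*)^2-f(f-f_*)=-f_*(f-f_*)$,
$$\d Z=\big\{\Phi^{-1}(F-\Sigma\chi)+O(\Phi^q)Z\big\}\d t+\Phi^{-1}\Sigma\,\d W-Z\<\chi,\d W\>_\U+f_*Z\,\d W^0.$$
Let $\Q=S(\tau\wedge T)\P$. This is a probability measure that agrees with $\P$ on $\F_0$. Passing to $\Q$ adds the drift $j\{\Phi^{-1}\Sigma\chi-\|\chi\|_\U^2Z+f_*(f-f_*)Z\}$, which has the same size as terms already present. Thus, under either $\P$ or $\Q$, there is a local martingale $M'$ with
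\begin{equation}\label{ZE}
\d\zeta^2\le C\widehat\Phi^{\,q}w^2\d t+\d M',\qquad\d\<M'\>\le C\widehat\Phi^{\,q}\zeta^2w^2\d t.
\end{equation}

We work under either measure. Fix $t\le T$ and $a_0\in(0,1)$, and put
$$\varsigma_i=\inf\{u:a(u)\ge ia_0\}\wedge t\wedge\tau,\qquad z_i=\E_0\,\zeta^*(\varsigma_i)^k.$$
Each $z_i$ is finite by \eqref{TAU}, and $z_0\le\vv(t)^k$ by \eqref{INI}. Since $q/q_1+2/m=1$, H\"older's inequality gives
$$\int_{\varsigma_i}^{\varsigma_{i+1}}\widehat\Phi^{\,q}\d u\le a_0,\qquad\int_{\varsigma_i}^{\varsigma_{i+1}}\widehat\Phi^{\,q}\delta^2\d u\le\vv(t)^2.$$
By \eqref{ZE} and the BDG inequality,
$$z_{i+1}\le C\big\{z_i+a_0^{k/4}z_{i+1}+\vv(t)^k+(z_{i+1}\vv(t)^k)^{1/2}\big\}.$$
For small $a_0$ this yields $z_i\le C^{i+1}\vv(t)^k$. Hence, for a large constant $\kappa$,
$$\E_0\sup_{u\le t\wedge\tau}\big(\e^{-\kappa a(u)}\zeta(u)\big)^k\le\sum_{i\ge0}\e^{-\kappa kia_0}z_{i+1}\le C\vv(t)^k.$$
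The interval $[0,T]$ splits into at most $C\ell$ intervals, on each of which $\vv$ at most doubles. Summing over them, we find that
$$\Xi(t)=1+\sup_{u\le t\wedge\tau}\frac{\e^{-\kappa a(u)}\zeta(u)}{\vv(u)}$$
satisfies
\begin{equation}\label{XI}
\E_0\,\Xi(T)^k+\E_0^\Q\,\Xi(T)^k\le C\ell.
\end{equation}
Moreover, by \eqref{XY},
\begin{equation}\label{XY2}
\|X-Y\|_\BB\le C\Phi\,\e^{\kappa a}\vv\,\Xi\qquad\text{on }[0,\tau\wedge T].
\end{equation}

\medskip\noindent\textbf{(c) The uniform distance.}
In this step $S$ and $M$ are stopped at $\tau$. The process $\Gamma=\Phi(0)\vv\,\Xi$ is continuous, increasing, and bounded by a deterministic multiple of $\Phi(0)$. By \eqref{XY2} and Lemma \ref{MOM}(3), $\|X-Y\|_\BB\le C\Gamma S$ up to $\tau$.

We have $\d(\Gamma S)=S\,\d\Gamma+\Gamma S\,\d M$ and $\E[\Gamma(0)+\int_0^tS\,\d\Gamma]=\E^\Q\Gamma(t)$. The BDG inequality gives
$$\E\sup_{u\le t}\Big|\int_0^u\Gamma S\,\d M\Big|\le C\E\Big(\sup_{u\le t}(\Gamma S)\int_0^t\Gamma S\,\d\<M\>\Big)^{1/2}\le\frac12\E\sup_{u\le t}(\Gamma S)+C\E^\Q\int_0^t\Gamma\,\d\<M\>.$$
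Put $H(t)=C\E^\Q[\Phi(0)\Xi(T)\<M\>(t)]$ with $C$ large. By \eqref{XI} we obtain
\begin{equation}\label{SUP}
\E\|(X-Y)_{t\wedge\tau}\|_{T,\BB}\le C\ell^{1/k}\vv(t)+\int_0^t\vv\,\d H.
\end{equation}
Under $\Q$, $M-\<M\>$ is a martingale. Since $\log S\le\ell$, we have $\frac12\<M\>\le\ell-(M-\<M\>)$. Taking first and then second moments gives $\E_0^\Q\<M\>(T)\le2\ell$ and $\E_0^\Q\<M\>(T)^2\le24\ell^2$. So $H$ is continuous, and $H(T)\le C\ell^{1+1/k}$ by \eqref{XI}.

\medskip\noindent\textbf{(d) The cost of the control.}
Put $\Lambda_0=\Lambda(X_0)+\Lambda(Y_0)$ and
$$\Theta=\Xi(T)\,\e^{\kappa a(T)}\sup_{u\le\tau\wedge T}\{\Lambda(X(u))+\Lambda(Y(u))\}^{p-1}.$$
This variable is bounded below. Lemma \ref{MOM}(2) applies to $Y$ under $\widetilde\P$, and $R\ge\frac12$ up to $\tau$. Hence H\"older's inequality, \eqref{INI} and \eqref{XI} give
\begin{equation}\label{TH}
\E_0\Theta^4\le C\ell^{4/k}\Lambda_0^{4(p-1)}\Phi(0)^{2/3}.
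\end{equation}
Let $v=\rho(f-f_Y)/\vv_1$. By \eqref{PL} and \eqref{XY2},
\begin{equation}\label{VH}
|\Phi(Y)/\Phi-1|\le C\vv\,\Theta,\qquad|v|\le C\Theta f,\qquad|h|\le C\vv\,\Theta|v|(1+|\tan y|).
\end{equation}
The choice of $h$ gives $\d y=v\,\d W^0-v^2\tan y\,\d t-y\,\d\log\vv$. Since $\vv$ is increasing and $y\tan y\ge0$,
$$\d(-\log\cos y)\le v\tan y\,\d W^0+\tfrac12v^2(1-\tan^2y)\d t.$$
Together with \eqref{VH} and Lemma \ref{MOM}(2), this yields
\begin{equation}\label{BAR}
\E_0\Big[-2\log\cos y(\tau\wedge T)+\int_0^{\tau\wedge T}v^2\tan^2y\,\d u\Big]\le\E_0\int_0^{\tau\wedge T}v^2\d u\le C\big(\Phi(0)\,\E_0\Theta^4\big)^{1/2}.
\end{equation}
By \eqref{TH}--\eqref{BAR} and the Cauchy--Schwarz inequality,
$$\E_0\Big(\int_0^{t\wedge\tau}h^2\d u\Big)^{1/2}\le C\vv(t)(\E_0\Theta^4)^{1/2}\Phi(0)^{1/4}\le C\vv(t)\,\ell^{2/k}\Lambda_0^{2(p-1)}\Phi(0).$$
By \eqref{INI}, $\Lambda_0^{2(p-1)}\Phi(0)\le C(\<X_0\>+\<Y_0\>)^{2(p-1)}$, which is integrable. Since $R\le\frac32$ up to $\tau$, the BDG inequality, \eqref{TH} and \eqref{VH} give
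\begin{equation}\label{COST}
\E\sup_{u\le t\wedge\tau}\big\{|R-1|+|\Phi(Y)/\Phi-1|\big\}\le C\ell^{2/k}\vv(t).
\end{equation}

We now estimate $\P(\tau\le t)$. The first alternative in \eqref{TAU} occurs with probability at most $\e^{-\ell}$. The second and third are controlled by \eqref{COST}. The probability that $\tau\le T$ and the last alternative holds at $\tau$ tends to $0$ as $n\to\infty$. For $\<X\>$ and $\<Y\>$ this follows from \eqref{TI} under $\P$ and $\widetilde\P$. For $\cos y$ it follows from \eqref{BAR} and dominated convergence, because \eqref{TH} bounds the right side of \eqref{BAR} independently of $n$. We fix $n$ so large that this probability is at most $\e^{-\ell}$. Then
\begin{equation}\label{FAIL}
\P(\tau\le t)\le C\ell^{2/k}\vv(t).
\end{equation}

\medskip\noindent\textbf{(e) Conclusion.}
Let $\phi:\C\to[0,1]$ be $1$-Lipschitz. Split according to $\{\tau>t\}$, and use $\widetilde\P(\tau\le t)\le\frac32\P(\tau\le t)$. This gives
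$$|\widetilde\E\phi(Y_t)-\E\phi(X_t)|\le\E\|(X-Y)_{t\wedge\tau}\|_{T,\BB}+\E|R(t\wedge\tau)-1|+\tfrac52\P(\tau\le t).$$
The proposition follows from \eqref{SUP}, \eqref{COST} and \eqref{FAIL}.
\end{proof}

\begin{proof}[Proof of \ref{T1c}]
Let $\ell\ge1$. Let $X,Y$ be frozen solutions with initial values in $L^{2(p-1)}$, and put $\delta_1(t)=\W_1(\L_{X_t},\L_{Y_t})$. Suppose that
\begin{equation}\label{APP}
\P(\|X_0-Y_0\|_\BB>\e^{-\ell})\le\e^{-\ell},\qquad\delta(t)\le\delta_1(t)+\e^{-\ell}\quad\text{for all }t.
\end{equation}
We claim that, with $\theta=1/(4m)$,
\begin{equation}\label{FIN}
\delta_1(T)\le\exp(-\ell+C\ell^{1-\theta}).
\end{equation}
By \eqref{PL} and Markov's inequality, \eqref{INI} fails with probability at most $C\e^{-\ell}$. Replace $Y_0$ by $X_0$ on that event, keeping the flow. The frozen solution changes only on that event. So Proposition \ref{KEY} and \eqref{APP} give
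$$\delta(t)+\delta_1(t)\le C\ell^{2\theta}\{\vv(t)+I(t)\},\qquad I(t):=\ell^{-2\theta}\int_0^t\vv\,\d H.$$
The continuous function $U=\vv^m+I^m$ has $U(0)=\e^{-m\ell}$, and
$$\d U=\delta^m\d t+m\ell^{-2\theta}I^{m-1}\vv\,\d H\le U\big\{C\ell^{1/2}\d t+m\ell^{-2\theta}\d H\big\}.$$
Since $H(T)\le C\ell^{1+\theta}$, we get $U(T)\le\exp(-m\ell+C\ell^{1-\theta})$. This proves \eqref{FIN}.

By \eqref{TI}, the delayed approximations $X^{(n)},X^{(l)}$ satisfy \eqref{APP} for any given $\ell$ once $n,l$ are large. Their laws are therefore Cauchy, and Lemma \ref{LC}(2) gives a solution. For two solutions of \eqref{EN} we have $\delta=\delta_1$. So \eqref{FIN} gives \eqref{STAB}, and letting $\ell\to\infty$ gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

The embedding $\H\subset\BB$ is compact on the torus. By Theorem \ref{T1}, it remains to check \ref{A1} with $C_N=CN$, \ref{B1}, and \ref{B2} with $q=1$. We use the following standard estimates, valid on $\R^d$ and $\mathbb T^d$. Here $s_1>\frac d2+1$, $|r|\le s_1-1$, $\varrho>0$, and $k_n=n^dk(n\cdot)$ for a Schwartz function $k$:
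\begin{align}
\|\phi\psi\|_{H^r}&\le C\|\phi\|_{H^{s_1-1}}\|\psi\|_{H^r},\label{PROD}\\
\|[k_n*,u\cdot\nn]\phi\|_{L^2}&\le C\|\nn u\|_\infty\|\phi\|_{L^2},\label{FRI}\\
\|[D^\varrho,u\cdot\nn]u\|_{L^2}&\le C\|\nn u\|_\infty\|u\|_{H^\varrho},\label{KP}\\
\big\|\big(2^{j\varrho}\|[\Delta_j,u\cdot\nn]u\|_{L^2}\big)_j\big\|_{\ell^p}&\le C\|\nn u\|_\infty\|u\|_{B^\varrho_{2,p}}.\label{LP}
\end{align}
Estimate \eqref{PROD} follows from the algebra property of $H^{s_1-1}$ by duality and interpolation. Estimate \eqref{FRI} is Friedrichs' lemma, \eqref{KP} is the Kato--Ponce inequality \cite{KP}, and \eqref{LP} is contained in \cite[Lemma 2.100]{BCD}. Integration by parts also gives
\begin{equation}\label{IP}
|\<(u\cdot\nn)\phi,\phi\>_{L^2}|\le C\|\nn u\|_\infty\|\phi\|_{L^2}^2.
\end{equation}
The projection $\Pi$ is orthogonal and commutes with scalar Fourier multipliers. So it drops out of all inner products below.

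\begin{proof}[Proof of \ref{A1}]
Take $J_n=\e^{\Delta/n^2}$. It has the required operator properties, and it is a contraction on $L^\infty$. We have $\<J_nB(J_nu),u\>_{H^s}=\<B(J_nu),J_nu\>_{H^s}$, which is at most $g(u)$ by \eqref{KP} and \eqref{IP}. Next,
$$J_nD^s(u\cdot\nn)u=J_n[D^s,u\cdot\nn]u+[J_n,u\cdot\nn]D^su+(u\cdot\nn)J_nD^su.$$
So $|\<J_nB(u),J_nu\>_{H^s}|\le g(u)$ by \eqref{FRI}, \eqref{KP} and \eqref{IP}.

Let $s_1>\frac d2+1$ and $s'+1\le s_1\le s$. By \eqref{PROD},
\begin{equation}\label{BI}
\|(u\cdot\nn)v\|_{H^{s'}}\le C\|u\|_{H^{s'}}\|v\|_{H^{s_1}}.
\end{equation}
Hence $B$ is Lipschitz on balls. The symbol $\varpi(\xi)=(1+|\xi|^2)^{s'/2}$ satisfies
$$|\varpi(\xi)-\varpi(\eta)|\,|\eta|\le C|\xi-\eta|\{\varpi(\xi)+\varpi(\eta)\}.$$
This follows from the mean value theorem if $|\xi-\eta|\le|\eta|/2$, and it is trivial otherwise. Apply \eqref{PROD}, with $r=s'$ and $r=0$, to the functions whose Fourier transforms are $|\widehat{\nn v}|$ and $|\widehat z|$. We obtain $\|[D^{s'},v\cdot\nn]z\|_{L^2}\le C\|v\|_{H^{s_1}}\|z\|_{H^{s'}}$.

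For $z=u-v$ we have $B(u)-B(v)=-\Pi\{(z\cdot\nn)u+(v\cdot\nn)z\}$. With \eqref{IP} and \eqref{BI}, this gives
\begin{equation}\label{MO}
\<B(u)-B(v),z\>_{H^{s'}}\le C(\|u\|_{H^{s_1}}+\|v\|_{H^{s_1}})\|z\|_{H^{s'}}^2.
\end{equation}
The choice $s_1=s$ completes the proof.
\end{proof}

\begin{proof}[Proof of \ref{B1}]
For \eqref{N2}, $G$ is quadratic and $|G'(u)z|=2|\<u,z\>_{H^{s-1}}|\le2\|u\|_{H^s}\|z\|_{H^{s-2}}$.

For \eqref{N1}, the norm inequalities hold because $s'<\varrho<s$. The series defining $G$ and its first two derivatives converge uniformly on balls of $H^s$. H\"older's inequality gives $G''(u)(z,z)\le p(p-1)\|u\|_*^{p-2}\|z\|_*^2$. The condition on $p$ implies $p\varrho\le(p-1)s+s'$. Since $p-1\ge1$, it follows that
$$|G'(u)z|\le p\sum_j\big(2^{js}\|\Delta_ju\|_{L^2}\big)^{p-1}\,2^{js'}\|\Delta_jz\|_{L^2}\le C\|u\|_{H^s}^{p-1}\|z\|_{H^{s'}}.$$
This proves \ref{B1}.
\end{proof}

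\begin{proof}[Proof of \ref{B2}]
For \eqref{N1} choose $s_1$ with $1+\max\{s',\frac d2\}<s_1<\varrho$. For \eqref{N2} take $s_1=s-1$. In both cases $\|\nn u\|_\infty\le C\|u\|_{H^{s_1}}\le C\|u\|_*$. This gives the bound on $g$, and \eqref{MO} gives the monotonicity bound. Since $B(\rho u)-\rho B(u)=\rho(\rho-1)B(u)$, the scaling bound follows from \eqref{BI}. Finally, $|G'(u)B(u)|\le C\|\nn u\|_\infty\|u\|_*^p$. For \eqref{N1} this follows from \eqref{LP}, \eqref{IP} and H\"older's inequality. For \eqref{N2} it follows from \eqref{KP} and \eqref{IP}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Put $\vartheta=0$ in cases \ref{T3b} and \ref{T3c}, and $r=1$ in cases \ref{T3a} and \ref{T3c}. Put $\iota=1$ in case \ref{T3c} and $\iota=0$ otherwise. Let $\kappa=1-2\vartheta/\beta^2\in(0,1]$.

On constant fields, $B$ vanishes and $\|\cdot\|_*$ is the Euclidean norm. Hence $X=R(\cos\theta,\sin\theta,0,\dots,0)$ solves \eqref{EN} provided that $R(0)=1$, $\theta(0)=0$, $0\le\theta\le\frac32$, and
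\begin{gather}
\d R=\vartheta(1+R^p)^{2\alpha/p}R\,\d t+\beta(1+R^p)^{\alpha/p}R\,\d W^0,\label{RR}\\
\theta'(t)=\big(\E A(t)^r\big)^{1/r}+\iota A(t),\qquad A(t)=1\wedge\sup_{u\le t}R(u)\sin\theta(u).\label{TT}
\end{gather}
One solution is $\theta\equiv0$. A second one will come from the rare large excursions of $R$.

\begin{lem}\label{EXC}
The solution of \eqref{RR} with $R(0)>0$ is positive and global. For each compact $I\subset(0,\infty)$ there is $c>0$ such that, if $R(0)\ge y\ge1$, $x\ge y$ and $hy^{2\alpha}\in I$, then
$$\P(R(h)\ge2y)\ge c,\qquad\P\Big(\sup_{[0,h]}R\ge x\Big)\ge c\,(y/x)^\kappa.$$
If $R(0)=1$, then $\P(R(t)\ge y)\ge cy^{-C}$ for all $y\ge1$ and $t\in[\frac14,\frac12]$.
\end{lem}

\begin{proof}
In the time scale $u=\beta^2\int_0^t(1+R^p)^{2\alpha/p}\d t'$, the process $\log(R/R(0))$ is a Brownian motion $\Gamma(u)$ with drift $-\kappa/2$. Since $\Gamma$ is bounded above, $R$ is global and positive. By the comparison theorem we may assume $R(0)=y$.

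The process $\widetilde R(t)=R(ty^{-2\alpha})/y$ starts at $1$. It solves \eqref{RR} with $1+R^p$ replaced by $\epsilon+\widetilde R^p$, where $\epsilon=y^{-p}$. For every $\epsilon\in[0,1]$ this is a non-explosive, non-degenerate diffusion on $(0,\infty)$ with smooth coefficients. So $\P(\widetilde R(t)>2)$ is positive and lower semicontinuous in $(t,\epsilon)\in I\times[0,1]$. This proves the first bound.

Let $\varsigma$ be the time at which $\Gamma$ hits $\log(x/y)$. If $\varsigma<\infty$, then $R$ hits $x$ by time $\beta^{-2}y^{-2\alpha}\int_0^\varsigma\e^{-2\alpha\Gamma}\d u$. Reversing the drift of $\Gamma$ has density $\e^{\kappa\Gamma}$, which equals $(x/y)^\kappa$ at $\varsigma$. So the second probability is at least
$$(y/x)^\kappa\,\P\Big(\int_0^\infty\e^{-2\alpha\Gamma^+(u)}\d u\le\beta^2\min I\Big),$$
where $\Gamma^+$ is a Brownian motion with drift $\kappa/2$. The last probability is positive. Indeed, the integral is almost surely finite, and $\Gamma^+$ can rise arbitrarily high in an arbitrarily short time while staying above $-1$.

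For the last claim let $n=1+\lfloor\log_2y\rfloor$. Split $[0,t]$ into $n$ intervals with lengths proportional to $2^{-2\alpha i}$, $0\le i<n$. Apply the first bound at level $2^i$ on the $i$-th interval, and use the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\theta_0\in(0,\frac12]$. The integrated form of \eqref{TT}, with $\theta(0)=\theta_0$, defines an order preserving map on continuous adapted processes with values in $[0,\frac32]$. Its values are increasing and $2$-Lipschitz in time. Iteration from the constant $\frac32$ gives a decreasing sequence, which converges uniformly in time to a solution. This solution is monotone in $\theta_0$. As $\theta_0\downarrow0$ it converges to a solution of \eqref{TT} with $\theta(0)=0$. It suffices to bound $\theta(\frac12)$ below by a positive constant independent of $\theta_0$.

Let $\nu=(1-\frac1{2\alpha})^+<1$, and choose $a\in(0,1)$ with $1-\nu(1+a)>a$. For an integer $\ell$ put
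$$h=\ell^{-1-a},\qquad y=h^{-1/(2\alpha)},\qquad k=1\ \text{ if }\iota=0,\qquad k=\lceil\ell^a\rceil\ \text{ if }\iota=1.$$
We claim that there is $\ell_*$, independent of $\theta_0$, such that for $\ell>\ell_*$ and $\frac14\le t\le\frac12-3kh$,
\begin{equation}\label{STEP}
\theta(t)\ge\e^{-\ell}\ \text{ a.s.}\quad\Longrightarrow\quad\theta(t+3kh)\ge\e^{-\ell+k}\ \text{ a.s.}
\end{equation}
Granting this, start at $t=\frac14$ with $\e^{-\ell}\le\theta_0$ and iterate. Since $kh\le\sum_{\ell-k<i\le\ell}i^{-1-a}$, the total time used is at most $3\sum_{i>\ell_*/2}i^{-1-a}$. This is less than $\frac14$ for large $\ell_*$. So $\theta(\frac12)\ge\e^{-\ell_*}$, as required. In proving \eqref{STEP} we use $\sin\theta\ge\theta/2$ and take $\ell$ large.

\medskip\noindent\textbf{Cases \ref{T3a} and \ref{T3b}.}
If $R$ reaches $2\e^\ell$ during $[t,t+h]$, then $A(t+h)=1$. By Lemma \ref{EXC}, this event has probability at least $\ell^{-C}\e^{-\kappa\ell}$. Since $\kappa/r<1$ in these two cases,
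$$\theta(t+2h)\ge h\big(\ell^{-C}\e^{-\kappa\ell}\big)^{1/r}\ge\e^{-\ell+1}.$$

\noindent\textbf{Case \ref{T3c}.}
Here $\kappa=1$, and we use $k$ successive excursions. Put $t_i=t+2ih$ and
$$P_i=1_{\{R(t_{i+1})\ge y\}}\,y^{-1}\sup_{[t_i,t_i+h]}R,\qquad0\le i<k.$$
By Lemma \ref{EXC} and the strong Markov property, $\P(P_i\ge z\mid\F_{t_i})\ge c/z$ for $z\ge1$ on $\{R(t_i)\ge y\}$. Let $E_i$ be independent standard exponential variables. Then on this event, for every increasing $\phi\ge0$,
$$\E[\phi(P_i)1_{\{P_i\ge1\}}\mid\F_{t_i}]\ge c\,\E\phi(\e^{E_i}).$$
Since $P_i\ge1$ implies $R(t_{i+1})\ge y$, successive conditioning gives, for $u>0$,
\begin{equation}\label{PAR}
\P\Big(\prod_{i<k}P_i\ge\e^u\Big)\ge\P(R(t)\ge y)\,c^k\,\P\Big(\sum_{i<k}E_i\ge u\Big)\ge\ell^{-C}c^k\e^{-u}\frac{u^{k-1}}{(k-1)!}.
\end{equation}
On $\{A(t_k)<1\}$ we have, for every $i<k$,
$$\theta(t_{i+1})\ge hA(t_i+h)\ge\tfrac12hyP_i\,\theta(t_i)\ge\tfrac12h^\nu P_i\,\theta(t_i).$$
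Since $\theta<2$, it follows that $A(t_k)=1$ whenever $\prod_{i<k}P_i\ge\e^u:=2\e^\ell(2h^{-\nu})^k$. As $u\ge\ell$, \eqref{TT} and \eqref{PAR} give
$$\theta(t_k+h)\ge h\,\E A(t_k)\ge\ell^{-C}\e^{-\ell}\Big(\frac{c\,h^\nu\ell}{2k}\Big)^k.$$
By the choice of $a$, $h^\nu\ell/k\to\infty$ as $\ell\to\infty$. So the right side exceeds $\e^{-\ell+k}$ for large $\ell$. This proves \eqref{STEP}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMX} M. Bagnara, M. Maurelli, F. Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations,} arXiv:2305.09852.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations,} Springer, 2011.

\bibitem{BL} J. Bourgain, D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces,} Invent. Math. 201 (2015), 97--157.

\bibitem{Erny} X. Erny, \emph{Well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients,} arXiv:2102.06472.

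\bibitem{GHM} L. Galeati, F. A. Harang, A. Mayorcas, \emph{Distribution dependent SDEs driven by additive continuous noise,} arXiv:2105.14056.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations,} Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem{HHL} W. Hong, S. Hu, W. Liu, \emph{McKean--Vlasov SDE and SPDE with locally monotone coefficients,} arXiv:2205.04043.

\bibitem{HLS} W. Hong, W. Liu, W. Stannat, \emph{Quantitative blow-up and maximal solutions for McKean--Vlasov diffusions,} arXiv:2612.05685.

\bibitem{HLY} W. Hong, W. Liu, L. Yang, \emph{Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos,} arXiv:2607.17195.

\bibitem{KP} T. Kato, G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations,} Comm. Pure Appl. Math. 41 (1988), 891--907.

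\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach,} Ann. Probab. 48 (2020), 3041--3076.

\bibitem{RTW} P. Ren, H. Tang, F.-Y. Wang, \emph{Distribution-path dependent nonlinear SPDEs with application to stochastic transport type equations,} arXiv:2007.09188.

\bibitem{Sch} M. Scheutzow, \emph{Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations,} J. Austral. Math. Soc. Ser. A 43 (1987), 246--256.

\bibitem{TW} H. Tang, F.-Y. Wang, \emph{A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise,} arXiv:2208.08312.

\end{thebibliography}
\end{document}
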